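# Lifetime and decay of the Boltzmann distribution of bonding distances in a unidimensional solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lennard-Jones chain with an unconstrained end has no normalizable Gibbs state, yet its simulated bonding distances follow a truncated Boltzmann law. We prove an explicit error bound for this law at every chain length, temperature and time, for Nosé–Hoover and for Langevin baths. For the free chain with Langevin baths on its two end particles, we also find the exact low-temperature law that replaces it. The truncation turns into a smooth factor, governed by a sticky diffusion with a Laguerre weight, whose time scale is the square of the Arrhenius factor.

## 1 Introduction

Fermi–Pasta–Ulam chains (Ref. [1]) with Lennard-Jones bonds are among the simplest models of a solid that can both expand and break. In Ref. [2], Belousov, De Gregorio, Rondoni and Conti proposed that a bond of such a chain has density proportional to $e^{-U(r)/T}$, and supported this by simulations. The function is not integrable, so they truncated it or multiplied it by an arbitrary decaying factor. They described the resulting state as metastable and gave no derivation.

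Related results are of three kinds.

- *Equilibrium under pressure or at fixed length.* Under positive pressure the bonds are independent (Ref. [3]). Cluster and crack statistics are found in Refs. [4, 5]. These results are static.
- *Rupture rates.* Refs. [6, 7] study the first break by Kramers theory, and Ref. [7] simulates its healing.
- *One overdamped particle in an asymptotically flat potential.* Ref. [8] treats the long-time regime. Refs. [9, 10], the closest earlier work, use matched asymptotics to obtain an error-function cutoff. It is valid while the diffusion length is small compared with the regularized partition function. Deep wells are also known to produce sticky Brownian motion (Ref. [11]).

Ref. [9] leaves inertial dynamics and interacting systems open. We treat both, with a purely Hamiltonian bulk. Our principal result is that, for the free Langevin chain at low temperature,

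$$
\mathrm{PDF}_t[r]\simeq \frac1z\,e^{-U(r)/T}\,f_s(r/z),\qquad s=\frac{Dt}{z^2}. \tag{1}
$$

Here $z$ is the normalization of Ref. [2], $D$ is a diffusion constant, and $f_s$ depends only on the number of bonds. On this time scale several bonds may be broken at once. The main difficulty is that fragments between two cracks touch no bath.

## 2 Model

There are $N\ge2$ particles with positions $x_1<\dots<x_N$ and momenta $p_j$. The mass, the well depth, the equilibrium distance and $k_B$ are set to 1. Thus $U(r)=r^{-12}-2r^{-6}$ and $\beta=1/T$.

The *free* chain has $n=N-1$ bonds $r_a=x_{a+1}-x_a$. The *open* chain also has a bond $r_0=x_1$ to a wall, and then $n=N$. Put

$$
H=\sum_j\frac{p_j^2}2+\sum_a\big(1+U(r_a)\big),\qquad L=\sum_a r_a .
$$

The motion is Hamiltonian, except that for $i\in\{1,N\}$ one of the following terms is added to $dp_i$:

$$
\begin{aligned}
&\text{Nosé–Hoover, as in Ref. [2]:}&&-\chi_ip_i\,dt,\qquad \dot\chi_i=(p_i^2-T)/2Q;\\
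&\text{Langevin:}&&-\gamma_ip_i\,dt+\sqrt{2\gamma_iT}\,dB_i,\qquad\gamma_i>0 .
\end{aligned}
$$

Neither dynamics explodes. In the first case $\frac d{dt}(H+Q\sum\chi_i^2)=-T\sum\chi_i$, and in the second the drift of $H$ is at most $(\gamma_1+\gamma_N)T$. Define

$$
z=\int_0^2e^{-\beta U}dr,\qquad \nu(dr)=z^{-1}e^{-\beta U}dr,\qquad D=T(\gamma_1^{-1}+\gamma_N^{-1}),\qquad\tau=z^2/D .
$$

Laplace's method gives $z\sim e^\beta\sqrt{\pi T}/6$, so $\tau$ is of order $e^{2\beta}$.

Let $\mu$ be the product of $\nu$ over the bonds and of Maxwell laws over the momenta. For Nosé–Hoover baths we include the Gaussian laws proportional to $e^{-\beta Q\chi_i^2}$. The measure $\mu$ is invariant and has infinite mass.

A bond is *broken* if $r_a>2$. Let $\mathcal N$ count the broken bonds, and let $\Omega_I$ be the set where exactly the bonds in $I$ are broken. The restriction $\mu_0$ of $\mu$ to $\Omega_\emptyset$ is a probability. Its bond marginal $\nu_0$ is the law proposed in Ref. [2]. We write $\mu_t$ for the evolution of $\mu_0$, and $\nu_t^a$ for the law of $r_a$ under $\mu_t$.

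For Langevin baths, $X_t$ is the process and $P_t$ its semigroup. The generator is

$$
\mathcal L=A+S,\qquad S=\sum_{i=1,N}\gamma_i(T\partial_i^2-p_i\partial_i),\qquad \partial_i=\partial/\partial p_i ,
$$

where $A$ is the Liouville operator. In $L^2(\mu)$, $A$ is antisymmetric, and $-S$ has the quadratic form $\mathcal E(h)=T\sum_{i=1,N}\gamma_i\|\partial_ih\|^2$. The adjoint of $P_t$ is its conjugate by momentum reversal.

## 3 Results

We begin with a bound that involves no limit.

**Theorem 1.** *Take either chain and either kind of bath. Put $d_t^2=Tt^2$ for Nosé–Hoover baths and $d_t^2=Dt$ for Langevin baths. Let*

$$
\eta=\frac1z\int_2^\infty(e^{-\beta U}-1)\,dr,\qquad 
\Delta=4\eta+6\Big(\frac{1+d_t^2/n}{z^2}\Big)^{1/3}.
$$

*Then for all $N$, $T$ and $t\ge0$,*

$$
\|\mu_t-\mu_0\|_{TV}\le\mathbb E_{\mu_t}\mathcal N\le n\Delta,\qquad 
\frac1n\sum_a\|\nu_t^a-\nu_0\|_{TV}\le\sqrt\Delta .
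$$

*Proof.* We use relative entropy, in the spirit of Ref. [12]. For $q>0$ let $\nu^q\propto e^{-qr}\nu$ and $\mu^q\propto e^{-qL}\mu$ be probabilities. We have

$$
\int e^{-qr}d\nu\le\Big(1+\eta+\frac1{qz}\Big)\int e^{-qr}d\nu_0 .
$$

Hoeffding's lemma on $[0,2]$ therefore gives

$$
\mathrm{Ent}(\nu_0|\nu^q)\le\varepsilon:=\eta+\frac1{qz}+\frac{q^2}2 .
$$

In particular $\nu^q(r>2)\le-\log\nu^q(r\le2)\le\varepsilon$. Put $\mathcal R_t=\mathrm{Ent}(\mu_t|\mu^q)$, so that $\mathcal R_0\le n\varepsilon$.

For Langevin baths, $\mu^q$ becomes stationary when a force $Tq$ pushes each unconstrained end inward. Girsanov's formula gives $\mathcal R_t\le\mathcal R_0+q^2Dt/4$.

For Nosé–Hoover baths, $d\mu_t/d\mu$ remains an indicator function, so $\dot{\mathcal R}_t=q\,\mathbb E\dot L$. Under $\mu^q$, $\dot L$ is a centered Gaussian of variance at most $2T$. The entropy inequality gives $\mathbb E\dot L\le2\sqrt{T\mathcal R_t}$, and hence $\sqrt{\mathcal R_t}\le\sqrt{\mathcal R_0}+q\sqrt T\,t$.

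In both cases $\mathcal R_t\le2n\varepsilon+2q^2d_t^2$. It follows that

$$
\mathbb E_{\mu_t}\mathcal N\le\mathcal R_t+\log\int e^{\mathcal N}d\mu^q\le4n\varepsilon+2q^2d_t^2 .
$$

The right side equals $n\Delta$ when $q^{-3}=z(1+d_t^2/n)$. Since $\mu_t\le\mu$, we also have $\|\mu_t-\mu_0\|_{TV}=\mu_t(\mathcal N\ge1)$.

Finally, $\sum_a\mathrm{Ent}(\nu_t^a|\nu^q)\le\mathcal R_t$. By Pinsker's inequality, the average distance is at most $\sqrt{\mathcal R_t/2n}+\sqrt{\varepsilon/2}\le\sqrt\Delta$. ∎

The colder run of Ref. [2] has $\beta=50$, $n=100$ and $t=10^6$ in our units. There $z>10^{20}$, so an ensemble started from $\mu_0$ stays within $2\cdot10^{-8}$ of it for the whole run.

To construct Eq. (1), we measure lengths in units of $z$. Then $\nu$ tends to $\delta_0+d\ell$, as for the adhesive particles of Ref. [13]. The total length has the limiting measure

$$
m_n=(\delta_0+d\ell)^{*n}=\delta_0+w_n(\ell)\,d\ell,\qquad 
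w_n(\ell)=\sum_{k=1}^n\binom nk\frac{\ell^{k-1}}{(k-1)!}.
$$

The weight $w=w_n$ is the Laguerre polynomial $L^{(1)}_{n-1}(-\ell)$.

On $L^2(m_n)$ consider the Dirichlet form $\int g'^2w\,d\ell$. Its domain $\mathcal D$ consists of the locally absolutely continuous $g\in L^2(m_n)$ on $[0,\infty)$ for which the form is finite. Its generator $\mathcal G$ describes the sticky diffusion

$$
dZ=b(Z)\,ds+\sqrt2\,1_{Z>0}\,dB,\qquad b=w'/w\text{ on }(0,\infty),\qquad b(0)=n .
$$

Put $g_s=e^{s\mathcal G}1_{\{0\}}$. This function solves

$$
\partial_sg_s=(wg_s')'/w\quad(\ell>0),\qquad\partial_sg_s(0)=n\,g_s'(0+).
$$

The drift is bounded, so $g_sm_n$ is a probability, namely the law of $Z_s$ started at 0. With $m_0=\delta_0$, define

$$
f_s(x)=\int g_s(x+\ell)\,m_{n-1}(d\ell),\qquad\text{so that}\qquad f_s(0)+\int_0^\infty f_s\,dx=1. \tag{2}
$$

**Theorem 2.** *Take the free chain with Langevin baths, with $N,\gamma_1,\gamma_N$ fixed. Start it from $\mu_0$, or from any fixed state with $H<1$. Let $T\to0$ and $t/\tau\to s\in(0,\infty)$. Then the law of $X_t$ differs from $g_s(L/z)\mu$ by $o(1)$ in total variation. The law of every bond differs from*

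$$
z^{-1}e^{-U(r)/T}f_s(r/z)\,dr
$$

*by $o(1)$ in total variation. If instead $\log\beta\ll t\ll\tau$, the law of $X_t$ differs from $\mu_0$ by $o(1)$.*

The proof takes the rest of this section. Steps 1–4 show that the resolvent depends asymptotically on $L$ alone. Step 5 identifies its limit, and Step 6 returns to the semigroup.

**Conventions.** A quantity is *negligible* if it is $O(e^{-c\beta})$ for some $c>0$. We write $X\lesssim Y$ if $X\le\beta^CY$ for large $\beta$. A bounded function $F$ *vanishes on* $\Omega$ if $\int_{\Omega\cap\{L\le Kz\}}F^2d\mu$ is negligible for every fixed $K$. We put $\hat g=g(L/z)$. A bond is *wide* if $r\ge W:=e^{\beta/2}$.

For large $\beta$ we have $\nu(dr)\le e^{-0.9\beta}dr$ on $r\ge2$, and $\nu(dr)=(1+o(1))\,dr/z$ on $r\ge\beta$. The product form of $\mu$ then gives the following facts.

- The set $\{L\le Kz\}$ has bounded measure. Outside a negligible part of it, all broken bonds are wide and $|H-\mathcal N|<\delta$, for any fixed $\delta>0$.
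- On $\Omega_I$ with $|I|=k\ge1$, the density of $L/z$ tends to $\ell^{k-1}/(k-1)!$ in $L^1[0,K]$.
- For $\ell\ge W/z$, the density of $L/z$ under $\mu$ is at most $Cw(\ell)$. To see this, integrate over the longest bond first.

Consequently $\|\hat g\|_{L^2(\mu)}\to\|g\|_{L^2(m_n)}$ for bounded continuous $g\in L^2(m_n)$, and likewise in $L^1$.

We also use the zero-temperature motion of an isolated piece of chain with a bath at an end, say at particle 1. If $p_1\equiv0$ on a time interval, then $U'(r_1)\equiv0$. Hence $r_1\equiv1$ and $p_2\equiv0$, and so on along the piece. This propagation argument is familiar from Ref. [14]. With LaSalle's principle it gives:

**(Z)** Such a piece loses energy on every time interval, unless it rests in its ground state. It relaxes to that state uniformly from each compact set $\{H\le1-c\}$.

### Step 1. The resolvent

Fix $\lambda>0$ and $f\in C_c^\infty[0,\infty)$ with $|f|\le1$. Let

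$$
h=\lambda(\lambda-\tau\mathcal L)^{-1}\hat f .
$$

Then $|h|\le1$ and $\|h\|\le C$. Since $U''$ and $U'''$ have no common zero, the iterated brackets of $A,\partial_1,\partial_N$ span all directions. Thus $h$ is smooth by Hörmander's theorem (Ref. [15]).

Multiply the equation by $h$ and by smooth cutoffs of $H/j$ and $L/j$. The adjoint generator applied to their product is bounded and tends to 0 as $j\to\infty$. Therefore

$$
\lambda\|h\|^2+\tau\mathcal E(h)=\lambda\langle\hat f,h\rangle,\qquad\|\partial_ih\|\le C/z . \tag{3}
$$

For $e_t(x)=\mathbb E_x|h(X_t)-h(x)|^2$, invariance of $\mu$ gives

$$
\int e_t\,d\mu=2\langle h,h-P_th\rangle\le Ct/\tau . \tag{4}
$$

We shall study functions $F=h-u(L)$, where $|u|\le1$, $u$ is constant on $[0,W]$, and $\int u'^2dL\lesssim e^{-\beta}$. Let $\varphi$ be smooth, bounded and supported in $\{L\le Kz\}$, with $A\varphi$ integrable. Then

$$
\Big|\int F^2A\varphi\,d\mu\Big|\le CT\omega\Big(\sum_{i=1,N}\|\partial_i\varphi\|+\frac{\|\varphi\|_\infty}z\Big), \tag{5}
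$$

$$
\Big|\int F^2p_i\varphi\,d\mu\Big|\le CT\Big(\|\partial_i\varphi\|+\frac{\|\varphi\|}z\Big),\qquad i=1,N. \tag{6}
$$

Here $\omega=z^{-1}+\|u'(L)1_{L\le Kz}\|\lesssim1/z$.

Eq. (6) is Gaussian integration by parts together with (3). For (5), write $\int F^2A\varphi=-2\int F\varphi\,AF$ and

$$
AF=\mathcal Lh-Sh-u'(L)(p_N-p_1).
$$

Use $|\mathcal Lh|\le C/\tau$, and integrate the last two terms once by parts in $p_i$. A cutoff of $H/j$, which commutes with $A$, justifies these operations.

### Step 2. No crack or one crack

*There is a constant $u_0$ such that $F_0=h-u_0$ vanishes on $\Omega_\emptyset$. For each bond $a$ there is a function $u_a$ as in Step 1 such that $F_a=h-u_a(L)$ vanishes on $\Omega_{\{a\}}$.*

Let $I=\emptyset$ or $\{a\}$. Let $\xi$ collect all momenta and the deviations $r_j-1$ for $j\notin I$. For $I=\{a\}$ we use the coordinates $(\xi,L)$ and assume $L\ge W/2$. Near $\xi=0$,

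$$
d\xi=\big(M\xi+O(|\xi|^2)+O(W^{-7})\big)dt+\sqrt T\,\Sigma\,dB ,
$$

with constant matrices $M,\Sigma$. The linear system consists of harmonic chains, each forced and damped at an end. It is controllable in the Cartesian coordinates, and $M$ is stable by the argument for (Z). We draw two consequences.

*Relaxation.* There are a positive definite quadratic form $V(\xi)$ and a small $V_0>0$ with $\mathcal LV\le-cV+CT$ on $\{V\le V_0\}$. Put $t_1=c^{-1}\log\beta$. Start with $V\le V_1$, and with $L\ge2W$ if $I\neq\emptyset$. Optional stopping and Chebyshev's inequality give

$$
\mathbb P\big(V<V_0\text{ on }[0,t_1],\ |\xi_{t_1}|\le R\sqrt T\big)\ge1-V_1/V_0-C/R^2-o(1). \tag{7}
$$

*Gaussian approximation.* Let $Y=(\xi,L-L_*)/\sqrt T$ with $L_*\ge W$, omitting the last coordinate if $I=\emptyset$. For fixed $t>0$, the law of $Y_t$ is $o(1)$-close in total variation to the nondegenerate Gaussian law of the linear system. This holds uniformly in $L_*$ and in bounded $Y_0$.

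Indeed, by controllability there are $\dim Y$ orthonormal Cameron–Martin directions on which the linear endpoint map is invertible. Condition on the remaining noise. As a function of the Gaussian coefficients of these directions, $Y_t$ converges in $C^1_{loc}$ to an invertible affine map. A change of variables and dominated convergence give the assertion.

Now take $I=\{a\}$ and $V_1=V_0/4$, and fix $R$ so that the right side of (7) exceeds $1/2$. For $j\ge0$ define the cells

$$
\mathcal C_j=\{|\xi|\le R\sqrt T,\ j\le(L-W)/\sqrt T<j+1\}.
$$

Their measures are of order $\sqrt T/z$. For $x,x'\in\mathcal C_j\cup\mathcal C_{j+1}$, the laws $P_1(x,\cdot)$ and $P_1(x',\cdot)$ have a common part whose mass is bounded below. Integrating over this part gives

$$
|h(x)-h(x')|^2\le C\big(e_1(x)+e_1(x')\big).
$$

Let $u_a$ interpolate the cell averages of $h$ linearly, and be constant for $L\le W$. Average the last inequality over the cells, sum over $j$, and use (4). With $\mathcal C=\bigcup\mathcal C_j$, this yields

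$$
\int u_a'^2dL\lesssim e^{-\beta},\qquad\int_{\mathcal C}F_a^2d\mu\lesssim e^{-2\beta}.
$$

On the event in (7), $X_{t_1}\in\mathcal C$ and $L$ has moved by at most $Ct_1$. So if $V\le V_1$ and $L\ge2W$ at $x$, then

$$
F_a(x)^2\le C\Big(e_{t_1}(x)+t_1\int u_a'^2dL+P_{t_1}(1_{\mathcal C}F_a^2)(x)\Big).
$$

The integral of the right side over $\{L\le Kz\}$ is negligible. The remaining points of $\Omega_{\{a\}}\cap\{L\le Kz\}$ have negligible measure. For $I=\emptyset$ the argument is the same, with a single cell.

### Step 3. Capture of a fragment

Let $\kappa$ be a smooth cutoff, equal to 1 for $r\le\rho$ and to 0 for $r\ge\rho+1$. For $i\notin I$ put

$$
\Pi_I=\prod_{j\in I}(1-\kappa(r_j))\prod_{j\notin I}\kappa(r_j),
$$

$$
\Gamma_{i,I}=\{L\le Kz,\ \ r_j\ge\rho\text{ for }j\in I\cup\{i\},\ \ r_j\le\rho+1\text{ for }j\notin I\}.
$$

*Suppose that $F$ vanishes on $\Omega_I$, and that bond $i$ lies to the left of all of $I$ or to the right of all of $I$. Given $K$, for every sufficiently large fixed $\rho$,*

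$$
z\int_{\Gamma_{i,I}}(1+|p|)F^2d\mu\quad\text{is negligible.} \tag{8}
$$

*If $I\neq\emptyset$, then also*

$$
z\int_{L\le Kz}\Pi_{I\cup\{i\}}U'(r_i)F^2d\mu\quad\text{is negligible.} \tag{9}
$$

*Proof of (8).* Choose $c\in(0,1)$ with $\int_{\Omega_I\cap\{L\le2Kz\}}F^2d\mu\le e^{-c\beta}$. Take $\rho>2$ with $|U(\rho)|\le c/4$. Let $H_I$ be $H$ without the bonds in $I$, and let $\delta<c/16$ be small.

We discard two parts of $\Gamma_{i,I}$. The part where some bond of $I$ is not wide contributes at most $Cze^{-1.3\beta}$. The part where $H_I>1+\delta$ contributes $\lesssim ze^{-(1+\delta)\beta}$. Call the remainder $\Gamma'$. On $\Gamma'$, the variables other than $(r_j)_{j\in I}$ lie in a compact set $\mathcal K_\delta$ independent of $T$.

Delete the bonds of $I$ and run the zero-temperature motion from $\mathcal K_\delta$. The piece containing bond $i$ has a bath and is not in its ground state. By (Z), its energy at time 1 is below 1 for all starting points in $\mathcal K_0$. By compactness this also holds on $\mathcal K_\delta$ for small $\delta$. Applying (Z) again, its energy is below $\delta$ at some fixed time $t_0$. The other pieces together have energy at most $\delta+c/4$ throughout.

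The true process differs from this motion by vanishing noise and vanishing forces. By Gronwall's lemma, from any $x\in\Gamma'$ it lies at time $t_0$ in

$$
\Omega'=\Omega_I\cap\{H\le|I|+c/2,\ L\le2Kz\},
$$

with $L$ changed by $O(1)$, with probability at least $1/2$. Hence

$$
F(x)^2\le C\Big(e_{t_0}(x)+\int u'^2dL+P_{t_0}(1_{\Omega'}F^2)(x)\Big).
$$

The first two terms contribute negligibly to (8), by (4) and $\mu(\Gamma')\le Ce^{-0.9\beta}$.

For the third term we use Lebesgue measure. For each noise path, the flow is injective with Jacobian $e^{-(\gamma_1+\gamma_N)t_0}$. So $P_{t_0}$ is bounded on $L^1(dx)$, uniformly in $T$. Also $d\mu\propto e^{-\beta H}dx$, and $H\ge|I|+1-c/4-o(T)$ on $\Gamma'$. Therefore

$$
z\int_{\Gamma'}P_{t_0}(1_{\Omega'}F^2)\,d\mu\le Cz\,e^{-\beta(1-3c/4)}\int_{\Omega'}F^2d\mu\lesssim e^{-c\beta/4}.
$$

*Proof of (9).* By symmetry assume $i<j:=\min I$. Let $v$ be the mean velocity of particles $i+1,\dots,j$, and let $y$ be the distance of their center of mass from $x_1$. Then

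$$
Ay=v-p_1,\qquad Av=\frac{U'(r_j)-U'(r_i)}{j-i}.
$$

Let $\zeta$ be a cutoff equal to 1 on $[0,K]$ and to 0 beyond $2K$. Put $\Pi=\Pi_{I\cup\{i\}}\hat\zeta$. On its support, $r_i\le y\le Cr_i$. We use a virial multiplier of Morawetz type (Ref. [16]), $\varphi=-\Pi\tanh(v)/y$, which does not depend on $p_1$ or $p_N$. Then

$$
A\varphi=\Pi\Big[\frac{U'(r_i)-U'(r_j)}{(j-i)\,y\cosh^2v}+\frac{(v-p_1)\tanh v}{y^2}\Big]-\frac{\tanh v}y\,A\Pi .
$$

The terms with $U'(r_i)$ and $v\tanh v$ are nonnegative. Integrate against $zF^2\mu$. The left side is negligible by (5). So are all the other terms:

- The term with $p_1$ is covered by (6), since $\|\Pi/y^2\|$ is negligible.
- The derivative of the cutoff in $r_i$ is covered by (8), with $2K$ in place of $K$.
- The term with $U'(r_j)$ and the derivatives of the other cutoffs are $\lesssim ze^{-1.8\beta}$. Each carries a factor $O(e^{-0.9\beta})$ in addition to $\int_2^{2Kz}r_i^{-1}d\nu\lesssim e^{-0.9\beta}$.

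The region $|v|>1$ has Maxwell probability at most $2e^{-\beta/2}$, so the factor $\cosh^{-2}v$ can be removed. Thus

$$
z\int\Pi F^2\,\frac{U'(r_i)}{r_i}\,d\mu\le e^{-c'\beta}
$$

for some $c'>0$. This proves (9) on $r_i\le e^{c'\beta/2}$. Larger $r_i$ contribute $O(e^{-3c'\beta})$.

### Step 4. Any number of cracks

*Each of $F_1,\dots,F_n$ vanishes on every $\Omega_I$ with $I\ne\emptyset$.*

For $n=1$ this is Step 2. Otherwise we use induction on $k=|I|\ge2$. Let $a=\min I$, $a'=\max I$ and $F=F_{a'}$.

Let $v$ be the mean velocity of particles $a+1,\dots,a'$, and let $y$ be the distance of their center of mass from $x_N$. All forces inside this block cancel in $Av$, so collisions between the interior fragments need no analysis.

Let $\psi_k$ be a cutoff equal to 1 for $H\le k+\frac14$ and to 0 for $H\ge k+\frac12$. Put

$$
\Pi=\sum_{J:\ \min J=a,\ \max J=a'}\Pi_J,\qquad\varphi=\psi_k(H)\,\hat\zeta\,\Pi\,\frac yz\tanh v .
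$$

The function $\Pi$ does not depend on the bonds strictly between $a$ and $a'$. We have

$$
\begin{aligned}
zA\varphi={}&-\psi_k\hat\zeta\Pi\,v\tanh v+\psi_k\Pi\tanh v\Big[\hat\zeta p_N+\frac yz\zeta'(L/z)(p_N-p_1)\Big]\\
&+\psi_k\hat\zeta\,y\Big[\Pi\,\frac{U'(r_{a'})-U'(r_a)}{(a'-a)\cosh^2v}+\tanh v\;A\Pi\Big].
\end{aligned} \tag{10}
$$

Integrate against $F^2\mu$. The derivatives $\partial_1\varphi$ and $\partial_N\varphi$ are supported where $\psi_k'\ne0$, which is a negligible set. So (5) and (6) make the left side and the terms with $p_1,p_N$ negligible.

For large $\rho$, at most $k$ bonds reach $\rho$ on the support of $\psi_k$. Since $y\le2Kz$, the second line of (10) is bounded by finitely many integrals of the forms (8) and (9). Their index sets $I'$ satisfy $1\le|I'|\le k-1$. For $k>2$ they are negligible by induction and Step 3.

For $k=2$ only two cases occur. The terms with $i=a$ and $I'=\{a'\}$ are covered by Steps 2 and 3. In the terms with $i=a'$ we have $y\le Cr_{a'}$, so their integrals are $O(e^{-0.9\beta})$ directly.

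Thus $\int\psi_k\hat\zeta\Pi\,v\tanh v\,F^2d\mu\le e^{-c\beta}$ for some $c>0$. The set $|v|<e^{-c\beta/4}$ is negligible. Also $\psi_k\Pi=1$ on $\Omega_I\cap\{L\le Kz\}$ outside a negligible set. Hence $F_{a'}$ vanishes on $\Omega_I$.

For $k=2$, the mirror argument shows that $F_a$ also vanishes on $\Omega_{\{a,a'\}}$. On this set the density of $L/z$ is at least $\ell/2$ for $\ell\ge W/z$. So

$$
\int_{W/z}^K(u_a-u_{a'})^2(z\ell)\,\ell\,d\ell\le e^{-c\beta}
$$

for some $c\in(0,1/2)$. Splitting at $\ell=e^{-c\beta/2}$ shows that $u_a-u_{a'}$ vanishes on the complement of $\Omega_\emptyset$. The functions $F_1,\dots,F_n$ are therefore interchangeable. This proves the claim for $|I|\le2$ and lets the induction proceed.

### Step 5. The limiting equation

Along a subsequence, $u_n(z\,\cdot)$ converges weak-$*$ to some $g\in L^\infty(0,\infty)$, and $u_0$ converges to a number that we call $g(0)$. By Steps 2 and 4,

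$$
\langle h,\hat\Phi\rangle\to\int g\Phi\,dm_n\qquad\text{for }\Phi\in C_c[0,\infty). \tag{11}
$$

In particular $g\in L^2(m_n)$.

*The current.* For $\zeta\in C_c^\infty(0,\infty)$ put

$$
\mathcal J(\zeta)=\frac{\tau T}z\int(\partial_Nh-\partial_1h)\,\hat\zeta\,d\mu .
$$

The Cauchy–Schwarz inequality gives $|\mathcal J(\zeta)|\le\sqrt{\tau\mathcal E(h)}\,\|\hat\zeta\|$.

Let $\vartheta\ge0$ be smooth, equal to 0 for $r\le2$ and to $r$ for $r\ge3$. On the support of $\hat\zeta$ define

$$
\theta_j=\frac{\sum_{a<j}\vartheta(r_a)}{\sum_a\vartheta(r_a)},\qquad G=\frac DT\sum_j\theta_jp_j-\frac1{\gamma_1}\sum_jp_j .
$$

Then $\partial_1G=-1/\gamma_1$ and $\partial_NG=1/\gamma_N$. Testing the resolvent equation against $\hat\zeta G/z$ gives

$$
\mathcal J(\zeta)=-\int h\,\frac zDA(\hat\zeta G)\,d\mu+o(1),
$$

where

$$
\frac zDA(\hat\zeta G)=\zeta'(L/z)\frac{(p_N-p_1)G}D+\frac{z\hat\zeta}T\Big[\sum_jp_jA\theta_j-\sum_aU'(r_a)(\theta_{a+1}-\theta_a)\Big].
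$$

This function is bounded in $L^2(\mu)$, and its force term is negligible. So we may replace $h$ by $u_n(L)$ and average over the momenta. The averages are

$$
\overline{(p_N-p_1)G}=D,\qquad\overline{\textstyle\sum_jp_jA\theta_j}=T\sum_a\partial_{r_a}(\theta_{a+1}-\theta_a).
$$

If $k$ bonds are wide and the others are unbroken, the last sum equals $(k-1)/\sum_a\vartheta(r_a)$. Moreover,

$$
\sum_k\binom nk\frac{\ell^{k-1}}{(k-1)!}\Big(\zeta'+\frac{k-1}\ell\zeta\Big)=(w\zeta)' .
$$

Hence $\mathcal J(\zeta)\to-\int g\,(w\zeta)'d\ell$. Together with the bound on $\mathcal J$, this shows that $g$ has a weak derivative on $(0,\infty)$, and that

$$
\mathcal J(\zeta)\to\int g'\zeta w\,d\ell,\qquad\int g'^2w\,d\ell\le\liminf\tau\mathcal E(h). \tag{12}
$$

*Continuity at zero.* Let $\phi$ be a smooth nonincreasing function, equal to 1 on $[0,1]$ and to 0 beyond 2. For fixed $\varepsilon\in(0,1)$ take

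$$
\varphi=-\psi_1(H)\,\Pi_{\{n\}}\,\phi(L/\varepsilon z)\tanh p_N .
$$

For $F=F_0$ we have $\omega=1/z$, so (5) gives

$$
\frac zT\Big|\int F_0^2A\varphi\,d\mu\Big|\le C\sqrt\varepsilon+o(1).
$$

The force term in $A\varphi$ is nonnegative, because $Ap_N=-U'(r_n)$. The term with $p_1$ contributes $o(1)$ by (6). On the support of $\psi_1$, only the cutoff in $r_n$ has a nonzero derivative, and (8) with $I=\emptyset$ controls it. What remains is

$$
\frac1{\varepsilon T}\int F_0^2\,\psi_1\Pi_{\{n\}}\,|\phi'(L/\varepsilon z)|\,p_N\tanh p_N\,d\mu\le C\sqrt\varepsilon+o(1).
$$

Replace $h$ by $u_n(L)$. The Maxwell average of $p\tanh p/T$ tends to 1, so Jensen's inequality gives, in the limit,

$$
\Big|\int g(\varepsilon x)|\phi'(x)|\,dx-g(0)\Big|^2\le C\sqrt\varepsilon .
$$

The limit $g(0+)$ exists by (12), and it therefore equals $g(0)$. Thus $g\in\mathcal D$.

*Identification.* Let $\Phi\in C_c^\infty[0,\infty)$ be constant near 0. Testing the resolvent equation against $\hat\Phi$ gives $\lambda\langle h-\hat f,\hat\Phi\rangle=-\mathcal J(\Phi')$. In the limit,

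$$
\lambda\int(g-f)\Phi\,dm_n+\int g'\Phi'w\,d\ell=0 .
$$

Such $\Phi$ are dense in $\mathcal D$. So $g=\lambda(\lambda-\mathcal G)^{-1}f$, independently of the subsequence.

Taking $\Phi=g$ and comparing with (3) and (12) gives $\limsup\|h\|\le\|g\|_{L^2(m_n)}$. With (11), this proves

$$
\|h-\hat g\|_{L^2(\mu)}\to0 . \tag{13}
$$

### Step 6. Return to the dynamics

We use the Trotter–Kato argument. By contractivity, (13) extends to all bounded continuous $f\in L^2(m_n)$, and then to powers of the resolvent. Any contraction semigroup satisfies

$$
\|e^{s\mathcal A}v-(1-s\mathcal A/j)^{-j}v\|\le s\|\mathcal Av\|/\sqrt j ,
$$

because the resolvent power averages the semigroup over a Gamma law of mean $s$ and variance $s^2/j$. Apply this to $(1-\tau\mathcal L)^{-1}\hat f$ and to $v=(1-\mathcal G)^{-1}f$. Letting $T\to0$ and then $j\to\infty$ gives

$$
\|P_t\hat v-\widehat{e^{s\mathcal G}v}\|\to0\qquad\text{as }t/\tau\to s .
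$$

These $v$ are dense in $L^2(m_n)$, and $\|\hat v-1_{\Omega_\emptyset}\|\to\|v-1_{\{0\}}\|_{L^2(m_n)}$. Hence $\|P_t1_{\Omega_\emptyset}-\hat g_s\|\to0$.

Up to momentum reversal, $P_t1_{\Omega_\emptyset}$ is $d\mu_t/d\mu$. This density has mass 1, and $\int\hat g_s\,d\mu\to1$ with uniformly small tails in $L/z$. So the convergence also holds in $L^1(\mu)$.

Integrating $\hat g_s$ over all bonds but one gives $f_s(r/z)+o(1)$, uniformly for $r\le Kz$. By (2), no mass is lost at infinity. This proves the first two assertions for the initial law $\mu_0$. Theorem 1 covers $t\ll\tau$.

Finally, start from a fixed state with $H<1$, and let $\varepsilon>0$. By (Z) and Gronwall's lemma, after a fixed time $V$ is as small as we wish, with probability $1-o(1)$. By (7), after a further time $t_1$, $\xi/\sqrt T$ lies in a fixed ball with probability at least $1-\varepsilon$.

After one more fixed time, the Gaussian approximation puts its law within $2\varepsilon+o(1)$ of the stationary law of the linear system. By Laplace's method, that law is the total variation limit of the rescaled $\mu_0$. So the process is $3\varepsilon$-close to $\mu_0$ at a time $O(\log\beta)$. The evolution contracts total variation, and Theorem 2 follows. ∎

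## 4 Discussions

By Theorem 2, the distance between the true bond law and $\nu_0$ tends to $1-f_s(0)$. This is also the limiting mean fraction of broken bonds.

**Proposition 3.**

*(a) For fixed $n$, $1-f_s(0)$ is positive for $s>0$ and tends to 1 as $s\to\infty$. As $s\to0$,*

$$
1-f_s(0)\sim2\sqrt{s/\pi},\qquad f_s(2x\sqrt s)\to\operatorname{erfc}x .
$$

*(b) Let $n\to\infty$ with $s=n\sigma$ and $\sigma>0$ fixed. Then $1-f_s(0)$ tends to the solution $\alpha\in(0,1)$ of*

$$
\sigma=\int_0^\alpha\frac{a^2(2-a)}{(1-a)^3}\,da .
$$

*In particular, $\alpha\sim(3\sigma/2)^{1/3}$ as $\sigma\to0$.*

*Proof.* The $n-1$ zeros $-\ell_j$ of $w$ are real and negative, so $b(\ell)=\sum_j(\ell+\ell_j)^{-1}$ for $\ell>0$. Also $b(0+)=(n-1)/2$. Hence $b$ is nonincreasing on $[0,\infty)$, with $0\le b\le n$ and $0\le-\ell b'\le b$.

(a) We have $g_s(\ell)=\mathbb P_\ell(Z_s=0)$. The number $g_s(0)=\|g_{s/2}\|^2$ is positive, nonincreasing in $s$, and tends to 1 as $s\to0$. Comparing the hitting time of 0 with that of Brownian motion gives

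$$
g_s(0)\operatorname{erfc}\frac{\ell+ns}{2\sqrt s}\le g_s(\ell)\le\operatorname{erfc}\frac\ell{2\sqrt s}.
$$

So $0\le f_s-g_s=O(\sqrt s)$ and $\int(f_s-g_s)\,dx=O(s)$ as $s\to0$. With (2), this gives positivity and both small-$s$ statements.

As $s\to\infty$, $g_s\to0$ in $L^2(m_n)$, because $\mathcal G$ has trivial kernel. The probability $g_sm_n$ therefore escapes to infinity, where $w_{n-1}/w_n\to0$. Hence $f_s(0)\to0$.

(b) Laguerre's equation reads $\ell(b'+b^2)+(2+\ell)b=n-1$. So $b(nx)$ converges, locally uniformly for $x>0$, to the positive root $q(x)$ of $xq(q+1)=1$.

Define $y_s$ by $\int_0^{y_s}d\ell/b=s$. Since $b$ is nonincreasing, Itô's formula gives $\mathbb E(Z_s-y_s)^2\le2s$. Therefore $Z_{n\sigma}/n$ converges in probability to the $x$ with $\int_0^xdx'/q(x')=\sigma$.

Since $w_n-w_{n-1}=(\ell w_n)'/n$,

$$
1-f_s(0)=\mathbb E\Big[1_{Z_s>0}\frac{1+Z_sb(Z_s)}n\Big]\to xq(x)=:\alpha .
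$$

Here the integrand lies in $[0,1]$. Substituting $q=(1-\alpha)/\alpha$ and $x=\alpha^2/(1-\alpha)$ gives the formula. ∎

Part (a) shows that $z^2/D$ is the exact time scale on which the truncated law fails. At early times, $f_s$ reduces to the error function found for one overdamped particle in Refs. [9, 10]. The drift $w'/w$ has no one-particle counterpart: it is the pressure of the interior fragments on the two end fragments.

Part (b) shows that a single bond of a long chain keeps the truncated law up to times of order $nz^2/D$. In the same limit, the bound $\Delta$ of Theorem 1 tends to $6\sigma^{1/3}$. For Langevin baths, the bound on the mean number of broken bonds is therefore optimal up to a constant factor.

The results have three limits. Theorem 2 is proved only for the free chain with Langevin baths. For the open chain and for Nosé–Hoover baths, we prove that the truncated law persists, but not that it attracts other initial states or when it fails. In part (b), the limit $n\to\infty$ is taken after $T\to0$.

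## 5 Conclusion

The law proposed in Ref. [2] now has an explicit error bound under the dynamics used there, at every size and temperature. For the free Langevin chain it is derived from the dynamics at low temperature. It forms from any state below the dissociation energy, holds for $\log\beta\ll t\ll z^2/D$, and then gives way to Eq. (1). The decaying factor, which Ref. [2] left arbitrary, is fixed by Eq. (2) and has no adjustable parameter.
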